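\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{openproblem}{Open Problem}

\newcommand{\SAT}{\textsf{SAT}}
\newcommand{\NSETH}{\textsf{NSETH}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\problem}[1]{\textsl{#1}}
\DeclareMathOperator{\size}{size}

\title{Conditional Hardness of Monotone Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Known lower bounds on the monotone circuit size of explicit functions of $N$~variables stop at $2^{\Omega(\sqrt N)}$. Chukhin, Kulikov, Mihajlin, and Smirnova (2024) showed that hardness of satisfiability would give much more: if, for some $k$ and $\varepsilon>0$, $k$-\SAT{} has no input-oblivious co-nondeterministic algorithm running in time $O(2^{(1/2+\varepsilon)n})$, then some monotone family in \coNP{} needs monotone circuits of size $2^{\Omega(N/\log N)}$. Their proof uses the Sparsification Lemma, \problem{Orthogonal Vectors}, balanced encodings, and a function defined by five cases. The subexponential $k$-\SAT{} algorithms announced in 2026 give a second, longer proof, by refuting the assumption.

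We give a short proof that imports no results. It has two parts.
\begin{itemize}
  \item A hard function defined in one line. Given the Sparsification Lemma, the theorem follows from this definition and a single test.
  \item A proof of the Sparsification Lemma, on which both earlier proofs depend, by a greedy choice and a double count.
\end{itemize}
The first part also applies to formulas of unbounded width and superlinear length, for which the newly announced running times are no better than exhaustive search.
\end{abstract}

\tableofcontents

\section{Monotone Complexity Lower Bounds}

Monotone circuits are one of the few models of unrestricted depth for which exponential lower bounds are known. Even here, explicit functions are far from the truth for random ones: almost all monotone functions of $N$~variables need size $2^{\Omega(N)}$, while explicit bounds have only $\sqrt N$ in the exponent.

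\subsection*{Circuit Lower Bounds from Algorithms}
Williams~\cite{Wil13} showed that faster satisfiability algorithms yield circuit lower bounds. One such result concerns \NSETH{}, the hypothesis that nondeterministic refutation of $k$-CNF formulas takes time approaching $2^n$ as $k$ grows. Its failure implies a superlinear lower bound on series-parallel circuits for $\mathsf{E}^{\mathsf{NP}}$~\cite{JMV18,CGIMPS16}.

\subsection*{Circuit Lower Bounds from Hardness}
Chukhin, Kulikov, Mihajlin, and Smirnova~\cite{CKMS24} found a connection in the opposite direction. A small monotone circuit can serve as a certificate of unsatisfiability, so hardness of refutation forces monotone circuits to be large. One circuit serves all formulas of a given size. It is therefore enough to assume hardness for \emph{input-oblivious} verifiers, whose proof depends only on the size of the input.

\subsection{Our Contribution}

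We give a simpler proof of their main theorem.

\begin{restatable}[{\cite[Theorem~1]{CKMS24}}]{theorem}{thmmain}
\label{thm:main}
Suppose that there are $k\ge 3$ and $\varepsilon>0$ such that $k$-\SAT{} has no input-oblivious co-nondeterministic algorithm with running time $O(2^{(1/2+\varepsilon)n})$. Then some monotone family $(f_N)$ in \coNP{} has monotone circuit size $2^{\Omega(N/\log N)}$.
\end{restatable}

We keep the plan of~\cite{CKMS24}, which is to guess a monotone circuit and evaluate it on two lists of about $2^{n/2}$ vectors. The proof changes in three places.
\begin{itemize}
  \item The function of~\cite{CKMS24} stores a formula in the middle layer of the Boolean cube. This takes two encoding lemmas, a definition with five cases, and case analyses for monotonicity and for membership in \coNP{}. We replace all of this by definition~\eqref{eq:f}, from which both properties can be read off. The family no longer depends on $k$ or~$\varepsilon$.
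  \item The passage through \problem{Orthogonal Vectors}, the auxiliary functions $f_F$, and the separation lemma shrink to one inequality between two vectors.
  \item The Sparsification Lemma, which~\cite{CKMS24} cites, is proved here in under a page, without sunflowers or a branching algorithm.
\end{itemize}

The same family gives the following variant, which needs no sparsification.

\begin{restatable}{corollary}{crllength}
\label{crl:length}
Let $c\ge 1$ and $\varepsilon>0$. Suppose that \SAT{} for CNF formulas with $n$ variables and length at most $n^c$ has no input-oblivious co-nondeterministic algorithm with running time $O(2^{(1/2+\varepsilon)n})$. Then $(f_N)$ has monotone circuit size $2^{\Omega((N/\log N)^{1/c})}$.
\end{restatable}

We do not treat the results of~\cite{CKMS24} on threshold circuits, matrix rigidity, and tensor rank, which rest on other assumptions.

\subsection{Known Constructions and Proofs}

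\subsubsection*{Monotone Functions}
Razborov~\cite{Raz85} proved the first superpolynomial monotone lower bound. A long line of work led to the bound $2^{N^{1/2-o(1)}}$ of Cavalar, Kumar, and Rossman~\cite{CKR22}, and Sheshadri~\cite{She26} obtains $2^{\Omega(\sqrt N)}$ for a function in $\mathsf{NC}^2$. We know of no unconditional bound $2^{\omega(\sqrt N)}$ for a function in \coNP{}.

Our function combines two known devices. Supplying a string together with its complement is the standard double-rail encoding. Quantifying over all completions of a partly specified string is the idea behind hazard-free extensions~\cite{IKLLMS19}. The two lists of vectors come from the split-and-list reduction of Williams~\cite{Wil05}.

\subsubsection*{Sparsification and Containers}
The Sparsification Lemma is due to Impagliazzo, Paturi, and Zane~\cite{IPZ01}. Our proof borrows its central idea from the container lemma of Campos and Samotij~\cite{CS24}: grow a small fingerprint for as long as this noticeably reduces a count of independent sets. Koana, Kumabe, and Nederlof~\cite{KKN26} point out how close containers are to sparsification, and Gaspers~\cite[Section~7.2]{Gas26} derives the Sparsification Lemma from~\cite{CS24}. We claim no priority for this route. Our version is direct: it uses no container lemma and reads each sparse formula off its fingerprint.

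\subsubsection*{Subexponential Algorithms}
In October 2026, two preprints~\cite{Ope26,Cla26} announced $2^{o(n)}$-time algorithms for $k$-\SAT{} for every fixed~$k$. According to them, the assumption of Theorem~\ref{thm:main} is false, and so the theorem holds vacuously. This is a much longer way to prove it. The short refutation of Gaspers~\cite{Gas26} needs the Sparsification Lemma, a rank decomposition, a grouping lemma, and a recursive amplification. We use none of these algorithms.

\subsection{Discussion and Open Problems}
In view of these algorithms, the lasting content of Theorem~\ref{thm:main} is the reduction behind it, which we isolate as Lemma~\ref{lemma:test}. For CNF formulas of length~$L$, the announced running time is $2^{O(L/\sqrt{\log L})}$; see~\cite{MIT26}. This bound does not contradict the assumption of Corollary~\ref{crl:length} when $c>1$, and the conclusion is $2^{\omega(\sqrt N)}$ when $c<2$. The obstacle to weaker assumptions is that the test evaluates the circuit about $2^{n/2}$ times. The following question adapts~\cite[Open Problem~1]{CKMS24} to the present situation.

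\begin{openproblem}
Suppose that for no $\varepsilon>0$ can $3$-\SAT{} be solved in co-nondeterministic time $2^{n^{1-\varepsilon}}$. Must some monotone family in \coNP{} have monotone circuit size $2^{\omega(\sqrt N)}$?
\end{openproblem}

\subsection*{Structure of the Paper}
Section~\ref{sec:ideas} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:monotone} proves Theorem~\ref{thm:main} and Corollary~\ref{crl:length}. Section~\ref{sec:sparse} proves the Sparsification Lemma, and a reader who accepts that lemma may skip it.

\section{Proof Ideas}
\label{sec:ideas}

\subsection{Monotone Circuits as Certificates}
Two half-assignments $a$ and $b$ satisfy a formula exactly when the set of clauses missed by~$a$ lies inside the set of clauses satisfied by~$b$. A monotone circuit that accepts every set of the first kind and rejects every set of the second kind excludes all these inclusions at once.

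Unsatisfiability itself is a suitable function for this purpose, since it is monotone in the set of selected clauses. It is not monotone in the bits that describe the clauses. We repair this by giving a lower and an upper bound on the description and asking that \emph{every} formula between the bounds be unsatisfiable. The universal quantifier makes the function monotone and keeps it in \coNP{}.

\subsection{Sparse Formulas from Counting}
For a set $T$ of literals, count the small sets of literals that can be added to~$T$ without completing a clause. Declare $L$ a new clause if adding $L$ to~$T$ lowers this count noticeably. The count can drop only a few times, so every solution satisfies the new clauses of some small~$T$. Each minimal new clause accounts for a constant fraction of the count, and a double count shows that there is room for only $O(n)$ of them.

\section{Preliminaries}
\label{sec:prelim}

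Logarithms are binary, and $[P]$ is the truth value of a statement~$P$. Binary vectors are compared coordinatewise, and $\overline{g}$ is the bitwise complement of~$g$.

\subsection{Boolean Circuits}
A \emph{monotone circuit} is built from variables and constants by binary $\land$ and $\lor$ gates. Such a circuit~$C$ satisfies $C(x)\le C(y)$ whenever $x\le y$. We write $\size(C)$ for its number of gates and $\size_m(f)$ for the least size of a monotone circuit computing~$f$. As in the proof in~\cite{CKMS24}, a lower bound $2^{\Omega(h(N))}$ is the negation of the upper bound $2^{o(h(N))}$: for some $\lambda>0$, the size is at least $2^{\lambda h(N)}$ for infinitely many~$N$.

\subsection{SAT}
A \emph{clause} is a set of literals, possibly empty, and a \emph{CNF formula} is a numbered list of clauses over $n\ge 2$ variables. Its \emph{length} $|F|$ is the number of clauses plus the number of literal occurrences. In a $k$-CNF, every clause has at most $k$ literals. As usual, an instance of $k$-\SAT{} has no repeated clauses, so its length is polynomial in~$n$.

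We encode a formula by writing it out with variable indices in binary and allowing padding. Thus, for an absolute constant~$\beta$, a formula $F$ has an $\ell$-bit code for every $\ell\ge\beta|F|\log n$. Encoding and decoding take polynomial time, an $\ell$-bit code describes at most $\ell$ clauses, and malformed strings encode the formula with no clauses. For $g,x\in\{0,1\}^\ell$, let $\Phi(g,x)$ be the formula obtained by decoding~$g$ and keeping the $j$th clause exactly when $x_j=1$.

An \emph{input-oblivious co-nondeterministic algorithm} for a class of formulas is a deterministic verifier together with strings $w_n$, one for each~$n$. The verifier receives a formula from the class and a proof. It must reject every satisfiable formula with every proof, and accept every unsatisfiable $n$-variable formula with the proof~$w_n$.

\begin{restatable}[Sparsification Lemma, \cite{IPZ01}]{lemma}{lemsparse}
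\label{lemma:sparse}
For all $k\ge 1$ and $\eta>0$, there are a constant $\alpha$ and an $O(2^{\eta n})$-time algorithm that turns a $k$-CNF $F$ with $n$ variables into a list of $k$-CNFs on the same variables, each of length at most $\alpha n$, whose disjunction is equivalent to~$F$.
\end{restatable}

\section{A Function of High Monotone Circuit Size}
\label{sec:monotone}

\thmmain*

For $p,q,x\in\{0,1\}^\ell$, define
\begin{equation}
\label{eq:f}
  f_{3\ell}(p,q,x)=\bigl[\,\Phi(g,x)\text{ is unsatisfiable for all $g$ with } p\le g\le\overline{q}\,\bigr].
\end{equation}
At other input lengths, ignore the last one or two bits. The function is monotone, because raising $p$ or $q$ leaves fewer strings~$g$, and raising $x$ adds clauses. It is in \coNP{}, because the value~$0$ is certified by a string~$g$ and an assignment satisfying $\Phi(g,x)$. Moreover,
\begin{equation}
\label{eq:diagonal}
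  f_{3\ell}(g,\overline{g},x)=[\,\Phi(g,x)\text{ is unsatisfiable}\,].
\end{equation}

\begin{lemma}
\label{lemma:test}
There is a test that takes a CNF formula $F$ with $n$ variables and a monotone circuit $C$ with $3\ell$ inputs, where $\ell\ge\beta|F|\log n$, and runs in time $2^{n/2}(n+\ell+\size(C))^{O(1)}$. It rejects if $F$ is satisfiable. It accepts if $F$ is unsatisfiable and $C$ computes~$f_{3\ell}$.
\end{lemma}

\begin{proof}
Split the variables into two halves. Erase the literals of the first half from every clause of~$F$, keeping all clauses in their positions, and let $g$ be an $\ell$-bit code of the result. For an assignment $a$ to the first half, let $x_a\in\{0,1\}^\ell$ mark the clauses of~$F$ in which $a$ makes no literal true. For an assignment $b$ to the second half, let $y_b\in\{0,1\}^\ell$ mark the clauses in which $b$ makes some literal true. The test accepts if and only if
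\[
  C(g,\overline{g},x_a)=1\ \text{ for all } a
  \qquad\text{and}\qquad
  C(g,\overline{g},y_b)=0\ \text{ for all } b.
\]
This takes $O(2^{n/2})$ evaluations of~$C$.

If $(a,b)$ satisfies $F$, then $x_a\le y_b$. Since $C$ is monotone, the test rejects.

If $F$ is unsatisfiable, then so is every $\Phi(g,x_a)$, as it is the result of substituting $a$ into~$F$. Every $\Phi(g,y_b)$ is satisfied by~$b$. By~\eqref{eq:diagonal}, a circuit for $f_{3\ell}$ passes the test.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\size_m(f_N)\le 2^{o(N/\log N)}$. Take $\alpha$ from Lemma~\ref{lemma:sparse} with $\eta=\varepsilon/2$, put $\ell=\lceil\alpha\beta n\log n\rceil$, and let $w_n$ be a smallest monotone circuit for~$f_{3\ell}$. Its size is $2^{o(n)}$, since $\ell/\log\ell=O(n)$.

Given a $k$-CNF $F$, the verifier checks that the proof is a monotone circuit with $3\ell$ inputs, sparsifies~$F$, and accepts if the test of Lemma~\ref{lemma:test} accepts every formula on the list. If $F$ is satisfiable, then so is some listed formula, and every proof is rejected. Otherwise all listed formulas are unsatisfiable, and $w_n$ is accepted in time
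\[
  2^{\varepsilon n/2}\cdot 2^{n/2}\cdot 2^{o(n)}=O(2^{(1/2+\varepsilon)n}).
\]
Let the verifier reject whenever it exceeds this time bound. We obtain an algorithm of the kind that the assumption excludes.\footnote{If proofs are indexed by the bit length $M\ge n$ of the input instead of by $n$, use the list $w_2,\dots,w_M$. The verifier reads it only as far as $w_n$, which takes time $2^{o(n)}$.}
\end{proof}

\crllength*

\begin{proof}
Otherwise $\size_m(f_{3\ell})\le 2^{o(n)}$ for $\ell=\lceil\beta n^c\log n\rceil$. Use the verifier above, applying the test directly to the input formula.
\end{proof}

\section{Formulas of Linear Length}
\label{sec:sparse}

\lemsparse*

\begin{proof}
We may assume that $n$ is large, since for bounded $n$ we can output $F$ itself. All sets below are sets of literals, of which there are~$2n$. Call a set \emph{free} if it includes no clause of~$F$. Subsets of free sets are free, and an assignment satisfies $F$ exactly when its $n$ false literals form a free set.

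Let $s=\lceil\gamma n\rceil$ for a small constant $\gamma\in(0,1)$ chosen below, and let $\delta_j=(k+1)^{j-k}$. Define
\[
  Z(T)=\bigl|\{J : |J|=s \text{ and } T\cup J \text{ is free}\}\bigr|.
\]
Call a set $L$ of size at most $k$ \emph{$T$-heavy} if
\[
  Z(T)-Z(T\cup L)\ge\delta_{|L|}\,Z(T),
\]
and let $F_T$ be the formula whose clauses are the inclusion-minimal $T$-heavy sets. The algorithm outputs $F_T$ for every $T$ with $Z(T)>0$ and $|T|\le t$, where $t=(k/\delta_0)\lceil\log\binom{2n}{s}\rceil$.

\medskip\noindent
\emph{Running time.} There are at most $(2e/\rho)^{\rho n}$ sets of size at most $\rho n$, and $(2e/\rho)^{\rho}\to 1$ as $\rho\to 0$. So a small $\gamma$ makes both $s/n$ and $t/n$ as small as we wish. Choose $\gamma$ so that there are at most $2^{\eta n/3}$ candidates for each of $T$ and~$J$. Enumerating all $T$, $J$, and $L$ then takes time $2^{2\eta n/3}n^{O(1)}$.

\medskip\noindent
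\emph{Equivalence.} Every clause $D$ of $F$ is $T$-heavy, since $Z(T\cup D)=0$ and $\delta_{|D|}\le 1$. Hence $D$ includes a clause of~$F_T$, and so $F_T$ implies~$F$.

Conversely, let $I$ be the set of false literals of an assignment satisfying~$F$. Start with $T=\varnothing$ and, while $I$ includes a $T$-heavy set, add that set to~$T$. Since $I$ is free and $T\subseteq I$, we always have $Z(T)\ge\binom ns\ge 1$. Initially $Z(T)\le\binom{2n}{s}$, and each step multiplies $Z(T)$ by at most $1-\delta_0\le 2^{-\delta_0}$. So the process stops within $t/k$ steps. At that point $|T|\le t$ and $I$ includes no $T$-heavy set, so the assignment satisfies the listed formula~$F_T$.

\medskip\noindent
\emph{Length.} Fix $T$ with $Z=Z(T)>0$, and let $F_T$ have $m$ clauses. Call a literal $v\in K$ \emph{critical} for a set $K$ if $T\cup K$ is not free but $T\cup(K\setminus\{v\})$ is free. We count the pairs $(K,L)$ in which $L$ is a clause of~$F_T$, all literals of~$L$ are critical for~$K$, and $|K|=s+|L|$.

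First fix a clause $L$ of $F_T$, of size~$j$. Here $j\ge 1$, because $\varnothing$ is not $T$-heavy. Among the sets $J$ counted by~$Z$, at least $\delta_jZ$ make $T\cup J\cup L$ non-free. For each $v\in L$, fewer than $\delta_{j-1}Z$ of them make $T\cup J\cup(L\setminus\{v\})$ non-free, by the minimality of~$L$. Discarding these for every~$v$ leaves at least $(\delta_j-k\delta_{j-1})Z\ge\delta_0Z$ sets~$J$. Each remaining $J$ is disjoint from~$L$, since for $v\in J\cap L$ the two unions would coincide. It therefore gives a pair $(J\cup L,L)$, and different $J$ give different pairs. In total there are at least $m\delta_0Z$ pairs.

On the other hand, a critical literal of $K$ belongs to every clause of~$F$ included in $T\cup K$. So $K$ has at most $k$ critical literals and occurs in at most $2^k$ pairs. Let $Z_i$ be the number of $i$-element sets whose union with $T$ is free, so that $Z_s=Z$. Deleting a critical literal shows that each $K$ in a pair consists of one literal and a set counted by some $Z_i$ with $s\le i<s+k$. Since subsets of free sets are free, $(i+1)Z_{i+1}\le 2nZ_i$, which gives $Z_i\le(2/\gamma)^kZ$ in this range. Therefore
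\[
  m\,\delta_0Z\le 2^k\cdot 2n\cdot k\,(2/\gamma)^kZ.
\]
Dividing by $\delta_0 Z$ gives $m=O(n)$, and so $|F_T|\le(k+1)m=O(n)$.
\end{proof}

\end{document}
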